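\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bF{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\ov{\overline}
\def\Om{\Omega}
\def\oOm{\overline{\Omega}}
\def\ra{\rightarrow}
\def\md{\ \ \text{mod}\ }
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Symplectic and Calabi--Yau Frobenius lifts]{Lie invariant Frobenius lifts on\\ symplectic and Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an arithmetic analogue of Moser's theorem: locally in the Zariski topology, a de Rham class is the only obstruction to prescribing the pull-back of a volume form, or of a symplectic form, under a Frobenius lift. We deduce that ordinary Calabi--Yau varieties and ordinary irreducible symplectic varieties, of any dimension, locally possess Frobenius lifts that preserve their form, up to a constant, modulo any power of $p$. We then determine when the form can be preserved exactly. This is possible on canonical lifts, and for K3 surfaces it leads to a characterization of the canonical lift by Frobenius lifts.
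\end{abstract}

\maketitle

\section{Introduction}

Consider a compact manifold equipped with a volume form or a symplectic form $\omega$. Two basic facts govern the flows on such a manifold:

1) many flows preserve $\omega$, for a vector field does so as soon as its contraction with $\omega$ is closed;

2) a path of volume forms, or of symplectic forms, is induced by a flow as soon as its de Rham class is constant \cite{Moser}.

Our aim is to find the arithmetic counterparts of these facts. Let $p$ be an odd prime and let $R$ be the Witt ring of an algebraically closed field $k$ of characteristic $p$. In Buium's theory \cite{book} the flows on a smooth $R$-scheme $X$ are the Frobenius lifts $\phi$ on open subsets of its $p$-adic completion $\widehat X$, and the role of the Lie derivative on $r$-forms is played by $\phi^*/p^r$. Extending the terminology of \cite{Hasse}, we call $\phi$ {\it Lie invariant} with respect to an $r$-form $\omega$ if
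\begin{equation}\label{inv}
\frac{\phi^*}{p^r}\,\omega=\lambda\,\omega
\end{equation}
for some $\lambda\in R$, and {\it Lie invariant mod $p^m$} if \eqref{inv} holds mod $p^m$.

For the invariant $1$-form on an ordinary affine elliptic curve, Buium \cite{Hasse} solved \eqref{inv} mod $p$ and, under some restrictions, mod $p^2$. For a symplectic form, \eqref{inv} is the natural definition of an arithmetic Hamiltonian flow. It is considered as such in \cite{Ham}, but is set aside there, because the known examples \cite{BM,BP} satisfy it only mod $p$ or in a generalized sense; finding a general Hamiltonian formalism is left as a problem. Note that for $r\geq 2$ equation \eqref{inv} is non-linear already mod $p$. For a volume form it prescribes a Jacobian determinant, and for a symplectic form in dimension $n$ it consists of $\binom n2$ quadratic differential equations in $n$ unknown functions.

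Our first result is the analogue of 2). If $\omega$ is closed, the de Rham class of $\phi^*\omega/p^r$ does not depend on $\phi$. Theorem \ref{moser} will show that there is no other constraint:

\begin{thm}\label{A}
Let $\omega$ be a volume form (respectively a symplectic form) on a smooth affine $p$-adic formal scheme over $R$. Then every top form (respectively every symplectic form) in the above class is, Zariski locally, equal to $\phi^*\omega/p^r$ for some Frobenius lift $\phi$.
\end{thm}

For volume forms $\phi$ exists on any {\it chart}, by which we mean an affine open set with \'etale coordinates. The analogue of 1) holds only for special forms: $\omega$ locally has Lie invariant Frobenius lifts mod $p^m$ if and only if, up to a constant and mod $p^m$, it comes \'etale locally from Milnor $K$-theory; cf.\ Theorem \ref{darboux}. On projective varieties this condition is decided mod $p$, as Theorem \ref{approx} will show:

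\begin{thm}\label{B}
Let $X$ be smooth and projective over $R$. Let $\omega$ be a volume form on $X$, or a symplectic form that spans the global $2$-forms mod $p$. If the Hasse invariant of $(X,\omega)$ is non-zero, then $\widehat X$ is covered by open sets each of which has, for every $m$, a Frobenius lift that is Lie invariant mod $p^m$. If the Hasse invariant is zero, no non-empty open set has a Frobenius lift that is Lie invariant mod $p$.
\end{thm}

These Frobenius lifts cannot always be chosen to converge as $m\ra\infty$. Theorem \ref{exact} gives a necessary and sufficient condition for \eqref{inv} to have an exact solution, in terms of one slope component of the class of $\omega$. It leads to the following; cf.\ Corollary \ref{can} and Theorem \ref{K3}.

\begin{thm}\label{C}
A projective K3 surface over $R$ with ordinary reduction is a canonical lift if and only if each of its charts has a Lie invariant Frobenius lift. In any dimension, the canonical lift of an ordinary projective Calabi--Yau variety (under the hypotheses recalled in \S\ref{proj}) has a Lie invariant Frobenius lift near each point.
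\end{thm}

Recall that the Serre--Tate canonical lift of an ordinary abelian variety is characterized by the existence of a global Frobenius lift \cite[Appendix]{Messing}. Canonical lifts of K3 surfaces \cite{DI,Ny} and of Calabi--Yau varieties \cite{AZ,BT} were constructed by other means, and Moore \cite{Moore} recently characterized the latter through $p$-adic Hodge theory. They usually have no global Frobenius lift: such a map would be \'etale of degree $>1$ on generic fibers, forcing the Euler characteristic to vanish. On the other hand, every smooth affine formal scheme has Frobenius lifts. Theorem \ref{C} shows that local Frobenius lifts do detect the canonical lift of a K3 surface once they are required to respect the $2$-form.

The proof of Theorem \ref{A} has two steps. The first is to solve the non-linear problem mod $p$. For a volume form we take $\phi(x_i)=x_i^p-px_{i+1}$ for all coordinates but the last, which amounts to viewing our chart as \'etale over an arithmetic jet space of the line. What remains is a linear equation, and it is governed by a version of the regular nilpotent derivation studied by Premet \cite{Premet}. For a symplectic form we construct a symplectic vector field $v$ whose powers $v,v^p,v^{p^2},\dots$ span the tangent bundle, and we read off $\phi$ from the dual basis. This uses a normal form over truncated polynomial rings, which is a special case of Skryabin's classification \cite{Sk} and which we reprove. The second step is a $p$-adic version of Moser's argument. Its first correction is delicate, since a form that is exact and divisible by $p$ need not have a primitive divisible by $p$.

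Theorems \ref{B} and \ref{C} then require deciding when a certain class vanishes in the de Rham cohomology of an affine formal scheme, a group that is neither separated nor torsion free. Here the closest earlier work is that of Esnault--Kisin--Petrov (reported in \cite{CD}) and of Caro--D'Addezio \cite{CD}; we indicate the overlap where it occurs.

Section 2 contains our definitions, section 3 the precise statements, and section 4 the proofs.

\section{Main concepts}

\subsection{Frobenius lifts}
Throughout, $p$ is odd, $k$ is algebraically closed, $R=W(k)$, and $K=R[1/p]$. A bar denotes reduction mod $p$. We let $X$ be a smooth separated $R$-scheme of relative dimension $n\geq 1$, with $\ov X$ connected.

Let $U=\text{Spf}\,A$ be an affine open subset of $\widehat X$. We write $\Om^i$ for the $p$-adically complete module of $i$-forms of $A$ over $R$, and $H^i(U)$ for the cohomology of $\Om^\bullet$. A class is {\it infinitely divisible} if it lies in $p^mH^i(U)$ for all $m$. We call $U$ a {\it chart} if $\Om^1$ has a basis of the form $dx_1,\dots,dx_n$. Contraction and Lie derivative along an $R$-derivation $D$ are denoted by $\iota_D$ and $L_D$.

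A {\it Frobenius lift} on $U$ is a ring endomorphism $\phi$ of $A$ that extends the Frobenius of $R$ and induces the $p$-th power map on $\ov A$. Frobenius lifts exist by smoothness, and they extend uniquely along \'etale maps. Set
$$F_\phi:=\frac{\phi^*}{p^i}:\Om^i\ra\Om^i,\qquad\text{so that}\qquad dF_\phi=pF_\phi d .$$

We denote by $C$ the Cartier operator. It maps the closed forms in $\oOm^i$ onto $\oOm^i$, its kernel is $d\oOm^{i-1}$, it is multiplicative, and it satisfies $C(a^p)=a$ and $C(a^{p-1}da)=da$. By a {\it Cartier section} we mean a $p$-linear map $\xi$ from $\oOm^1$ to the closed forms in $\oOm^1$ such that $C\xi=\text{id}$. We extend $\xi$ multiplicatively to all forms, with $\xi(a)=a^p$ on functions. Then
\begin{equation}\label{cartier}
\alpha\in\xi(C\alpha)+d\oOm^{i-1}\qquad\text{for every closed }\alpha\in\oOm^i.
\end{equation}
The reduction of $F_\phi$ mod $p$ is a Cartier section, which we denote by $\xi_\phi$.

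\subsection{Volume forms and symplectic forms}
We call a closed $r$-form $\omega$ {\it non-degenerate} if it is a volume form ($r=n$) or a symplectic form ($r=2$). In both cases $D\mapsto\iota_D\omega$ is an isomorphism from derivations to $\Om^{r-1}$.

For a closed $r$-form $\omega$ on $U$, the class of $F_\phi\omega$ in $H^r(U)$ is independent of $\phi$ (Lemma \ref{indep}). We call it the {\it Frobenius class} of $\omega$ and denote it by $c(\omega)$.

\begin{definition}
Let $\omega$ be non-degenerate. A Frobenius lift $\phi$ is {\it Lie invariant} with {\it eigenvalue} $\lambda\in R$ if $F_\phi\omega=\lambda\omega$. It is {\it Lie invariant mod $p^m$} with eigenvalue $\lambda$ if $F_\phi\omega\equiv\lambda\omega$ mod $p^m$.
\end{definition}

Since $C\xi_\phi=\text{id}$, an eigenvalue is always a unit. Replacing $\omega$ by $a\omega$, with $a\in R^\times$, multiplies it by $\phi(a)/a$, so it can be normalized to be $1$.

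A {\it symbol} is a form $\dlog f_1\wedge\dots\wedge\dlog f_r$, where the $f_i$ are units.

\subsection{Projective varieties}\label{proj}
We call $(X,\omega)$ a {\it projective pair} if $X$ is projective over $R$, $\omega$ is a non-degenerate $r$-form on $X$, and $H^0(\ov X,\Om^r_{\ov X})=k\,\ov\omega$. The last condition is automatic for $r=n$. The {\it Hasse invariant} $H\in k$ is defined by
$$C\ov\omega=H^{1/p}\,\ov\omega,$$
and the pair is {\it ordinary} if $H\neq0$. For an elliptic curve with the form $dx/y$, this $H$ is the value of the Hasse polynomial.

Let $M=H^r_{dR}(X/R)=H^r_{cris}(\ov X/R)$, with crystalline Frobenius $\Phi$. Write the slope decomposition as
$$M_K=\bigoplus_{0\leq s\leq r}M_s,\qquad [\omega]=\sum_s\omega_s .$$

\begin{definition}
The {\it Serre--Tate class} of an ordinary projective pair is $\kappa:=\omega_{r-1}$.
\end{definition}

The name is justified as follows. An ordinary elliptic curve or K3 surface over $R$ is a canonical lift if and only if $[\omega]=\omega_r$; cf.\ \cite{Messing,DI,Ny}. This is equivalent to $\kappa=0$, since for a K3 surface $\kappa=0$ gives $0=[\omega]^2=2\omega_0\cdot\omega_2$, hence $\omega_0=0$. (We will see that $\omega_r\neq 0$.) More generally, let $r=n$, and assume that $\ov X$ is Bloch--Kato $2$-ordinary and that $H^n_{et}(\ov X,\bZ_p)$ and $H^n_{et}(\ov X,{\mathbb G}_m^\wedge)$ are torsion free. Then $\ov X$ has a canonical lift \cite{BT}. By \cite[Theorem A]{Moore}, $X$ is this lift if and only if $M_1\subset\text{Fil}^1M_K$. Under Poincar\'e duality $\text{Fil}^1M_K$ is the orthogonal of $[\omega]$ and $M_1$ is dual to $M_{n-1}$. So this condition, too, says that $\kappa=0$.

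Finally let $\bZ_p(i)=W\Om^i_{\log}[-i]$, with cohomology taken in the continuous sense. By \cite[\S8.1]{BMS} and the Dieudonn\'e--Manin theorem,
$$T:=H^r(\ov X,\bQ_p(r-1))=\{y\in M_K;\ \Phi y=p^{r-1}y\},\qquad M_{r-1}=K\otimes_{\bQ_p}T .$$
We say that a class in $M_{r-1}$ is {\it supported on a divisor} if it is a $K$-linear combination of elements of $T$ that vanish in $H^r(\ov U,\bQ_p(r-1))$ for some non-empty open $\ov U\subset\ov X$.

\section{Main results}

We begin with the arithmetic form of Moser's theorem.

\begin{thm}\label{moser}
Let $\omega$ be a non-degenerate $r$-form on an affine open $U\subset\widehat X$, and let $\omega'$ be a closed $r$-form whose class is $c(\omega)$.

1) If $r=n$ and $U$ is a chart, or if $n=1$, there is a Frobenius lift $\phi$ on $U$ with $F_\phi\omega=\omega'$.

2) If $\omega$ and $\omega'$ are symplectic, every point of $U$ has an affine neighborhood, depending only on $\ov{\omega'}$, on which there is a Frobenius lift $\phi$ with $F_\phi\omega=\omega'$.
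\end{thm}

In 1) the form $\omega'$ may have zeroes. Recall that the Jacobian determinant of a Frobenius lift, divided by $p^n$, defines a Frobenius splitting; cf.\ \cite{AWZ}. The proof of 1) gives a converse:

\begin{proposition}\label{split}
If $U$ is a chart, every Frobenius splitting of $\ov U$ comes from a Frobenius lift on $U$.
\end{proposition}

Next we describe the forms that admit arithmetic flows.

\begin{thm}\label{darboux}
Let $\omega$ be a non-degenerate form on $\widehat X$ and let $m\geq1$. The following are equivalent:

1) Every point has a Zariski neighborhood with a Frobenius lift that is Lie invariant mod $p^m$ with eigenvalue $1$.

2) Every point has an \'etale neighborhood on which there are units $q_1,\dots,q_n$ such that $\omega$ is congruent mod $p^m$ to
$$\dlog q_1\wedge\dots\wedge\dlog q_n,\qquad\text{respectively to}\qquad\sum_{i=1}^{n/2}\dlog q_{2i-1}\wedge\dlog q_{2i}.$$

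3) On some non-empty formal scheme \'etale over $\widehat X$, the form $\omega$ is congruent mod $p^m$ to a sum of symbols.

Moreover, if $\omega$ is Zariski locally equal to a sum of symbols, then every point has a Zariski neighborhood with a Lie invariant Frobenius lift.
\end{thm}

Condition 3) is birational. For instance it holds, for all $m$, whenever $\widehat X$ contains an open torus on which $\omega$ is an integral combination of wedge products of the forms $\dlog x_i$.

We now turn to projective pairs.

\begin{thm}\label{approx}
Let $(X,\omega)$ be a projective pair.

1) If $H=0$, no non-empty open subset of $\widehat X$ has a Frobenius lift that is Lie invariant mod $p$.

2) If $H\neq0$, there exist $\lambda\in R^\times$, with $\ov\lambda=H^{-1}$, and an affine open cover of $\widehat X$ each member of which has, for every $m$, a Frobenius lift that is Lie invariant mod $p^m$ with eigenvalue $\lambda$. If $r=n$ every chart has this property, and if $n=1$ every affine open set has it.

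3) If $H\neq 0$, the eigenvalue of any Frobenius lift that is Lie invariant mod $p^m$ on a non-empty open set is congruent to $\lambda$ mod $p^m$. Moreover $\omega_r\neq0$ and $\Phi\omega_r=p^r\lambda\,\omega_r$.
\end{thm}

\begin{thm}\label{exact}
For an ordinary projective pair the following are equivalent:

1) Some non-empty open subset of $\widehat X$ has a Lie invariant Frobenius lift.

2) The Serre--Tate class $\kappa$ is supported on a divisor.

For $r=1$ condition 2) means that $\kappa=0$. For $r=2$ it means that $\kappa\in NS(\ov X)\otimes K$. If $\kappa=0$, or if $r=2$ and 2) holds, then every point has a neighborhood with a Lie invariant Frobenius lift.
\end{thm}

\begin{corollary}\label{can}
Let $(X,\omega)$ be an ordinary projective pair.

1) If $r=n$ and $X$ is a canonical lift as in \S\ref{proj}, every point has a neighborhood with a Lie invariant Frobenius lift.

2) If $r=2$ and $\ov X$ has Picard number $1$, some non-empty open set has a Lie invariant Frobenius lift if and only if $\kappa=0$.
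\end{corollary}

In some cases no shrinking is needed.

\begin{proposition}\label{charts}
Let $(X,\omega)$ be an ordinary projective pair with $r=n<p$. If $M$ is torsion free and $[\omega]=\omega_n$, then every chart has a Lie invariant Frobenius lift.
\end{proposition}

\begin{thm}\label{K3}
A projective K3 surface $X$ over $R$ with ordinary reduction is the canonical lift of $\ov X$ if and only if every chart of $\widehat X$ has a Lie invariant Frobenius lift.
\end{thm}

\begin{remark}
\

1) Let $X$ be the Fermat hypersurface $x_0^{n+2}+\dots+x_{n+1}^{n+2}=0$, with $p\equiv1$ mod $n+2$. It is ordinary. The class $[\omega]$ spans an eigenspace of the group of diagonal symmetries, for a $\bZ_p$-valued character, so this line is stable under $\Phi$. By Proposition \ref{charts} the chart $x_0x_{n+1}\neq0$ has a Lie invariant Frobenius lift.

2) A rigid Calabi--Yau threefold with ordinary reduction has $M_2=0$, so it always has Lie invariant Frobenius lifts locally. In contrast with the case of elliptic curves, this forces neither complex multiplication nor $[\omega]=\omega_3$; see the example in \cite[Theorem B]{Moore}.

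3) For $n=1$, Theorem \ref{approx} gives the congruences of \cite{Hasse} over $R$ for all odd $p$ and all $m$, on the whole affine curve. Assertion 3) identifies the ``deformation of the Hasse polynomial'' in any dimension. If $r=n$ and $0\neq u\in M_0$, then Poincar\'e duality gives
$$\lambda^{-1}=\langle\Phi u,\omega\rangle/\phi(\langle u,\omega\rangle).$$
If $(X,\omega)$ is defined over $\bZ_p$, this is the unit root of Frobenius on $M$.

4) We do not know whether the symplectic assertions hold on every chart when $n\geq4$. We do not treat families, or the prime $2$.
\end{remark}

\section{Proofs}

We fix a non-empty affine open $U=\text{Spf}\,A$ and start by describing how to vary a Frobenius lift. For a Frobenius lift $\phi$, an element $u\in A$ and an $R$-derivation $D$ of $A$, define
\begin{equation}\label{move}
\psi(a):=\sum_{j\geq0}\frac{(pu)^j}{j!}\,\phi(D^ja).
\end{equation}
Since $p$ is odd, $p^{j-1}/j!$ tends to $0$ and is divisible by $p$ for $j\geq2$. So the series converges, and by the Leibniz rule $\psi$ is a Frobenius lift. We say that $\psi$ is obtained from $\phi$ by the {\it move} $(u,D)$.

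\begin{lemma}\label{moves}
With this notation:

a) $\psi(a)\equiv\phi(a)+pu\,\phi(Da)$ mod $p^2u$, for $a\in A$.

b) $\xi_\psi(\alpha)=\xi_\phi(\alpha)+(\iota_D\alpha)^p\,d\ov u$, for $\alpha\in\oOm^1$.

c) If $\omega$ is a closed $r$-form, then $F_\psi\omega=F_\phi\omega+dh$, where $h\equiv u\,F_\phi(\iota_D\omega)$ mod $pu$.
\end{lemma}

{\it Proof}. Assertion a) is clear. For every form $\alpha$ we have
$$\psi^*\alpha=\sum_{j\geq0}\frac{(pu)^j}{j!}\Big(\phi^*(L_D^j\alpha)+p\,du\wedge\phi^*(L_D^j\iota_D\alpha)\Big),$$
because both sides are multiplicative in $\alpha$ and they agree for $\alpha=a$ and $\alpha=da$. This gives b). If $\omega$ is closed then $L_D^j\omega=dL_D^{j-1}\iota_D\omega$ for $j\geq 1$, and the formula gives c) with
$$h=\sum_{j\geq1}\frac{p^{j-1}u^j}{j!}\,F_\phi(L_D^{j-1}\iota_D\omega).$$
\qed

\begin{lemma}\label{indep}
a) For a closed $r$-form $\omega$, the class of $F_\phi\omega$ in $H^r(U)$ is independent of $\phi$.

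b) Every Cartier section equals $\xi_\phi$ for some Frobenius lift $\phi$.
\end{lemma}

{\it Proof}. As $\Om^1$ is projective, there are finitely many $\alpha_i\in\Om^1$ and derivations $D_i$ such that $\alpha=\sum(\iota_{D_i}\alpha)\alpha_i$ for all $\alpha\in\Om^1$.

a) Let $\phi'\equiv\phi$ mod $p^{j+1}$, with $j\geq0$. The reduction of $(\phi'-\phi)/p^{j+1}$ has the form $a\mapsto\ell(d\ov a)$ for a $p$-linear map $\ell:\oOm^1\ra\ov A$. Let $u_i$ lift $\ell(\ov\alpha_i)$. The successive moves $(p^ju_i,D_i)$ turn $\phi$ into a lift congruent to $\phi'$ mod $p^{j+2}$, and they change $F_\phi\omega$ by an element of $d(p^j\Om^{r-1})$. Now start from $j=0$ and pass to the limit.

b) Let $\xi$ be a Cartier section and $\phi$ any Frobenius lift. The forms $(\xi-\xi_\phi)(\ov\alpha_i)$ are killed by $C$, so they can be written as $d\ov u_i$. The moves $(u_i,D_i)$ turn $\xi_\phi$ into $\xi$.\qed

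\medskip

The following reduces Theorem \ref{moser} to a problem mod $p$.

\begin{proposition}\label{lift}
Let $\omega$ be a non-degenerate $r$-form on $U$ and let $\omega'$ be a closed form with class $c(\omega)$. Assume there is a Cartier section $\xi$ such that $\xi(\ov\omega)=\ov{\omega'}$ and
\begin{equation}\label{star}
\oOm^{r-1}=\ov A\cdot\xi(\oOm^{r-1})+d\oOm^{r-2}.
\end{equation}
Then $F_\phi\omega=\omega'$ for some Frobenius lift $\phi$ on $U$.
\end{proposition}

{\it Proof}. Choose $\phi$ with $\xi_\phi=\xi$ and write
\begin{equation}\label{error}
\omega'-F_\phi\omega=d\eta .
\end{equation}
The left side is divisible by $p$, so $\ov\eta$ is closed. Choose $D$ with $\iota_D\ov\omega=C\ov\eta$. By \eqref{cartier}, after subtracting an exact form from $\eta$ we have $\ov\eta=\xi(\iota_D\ov\omega)$. By Lemma \ref{moves}, the move $(1,D)$ does not change $\xi_\phi$, and after it \eqref{error} holds with $\eta\in p\Om^{r-1}$.

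Assume now that \eqref{error} holds with $\xi_\phi=\xi$ and $\eta\in p^j\Om^{r-1}$, where $j\geq1$. By \eqref{star} and non-degeneracy, after subtracting an exact form from $\eta$ we can write
$$\eta\equiv p^j\sum_iu_i\,F_\phi(\iota_{D_i}\omega)\md p^{j+1}.$$
The moves $(p^ju_i,D_i)$ change neither $\xi_\phi$ nor $\phi$ mod $p^{j+1}$. After them, \eqref{error} holds with $\eta\in p^{j+1}\Om^{r-1}$. The lifts so obtained converge to the required one.\qed

\medskip

We now solve the problem mod $p$, first for volume forms.

\begin{proposition}\label{jet}
Let $U$ be a chart, let $\ov\omega$ be a volume form on $\ov U$, and let $\alpha\in\oOm^n$ satisfy $C\alpha=\ov\omega$. Then there is a Cartier section $\xi$ with $\xi(\ov\omega)=\alpha$ that satisfies \eqref{star} for $r=n$.
\end{proposition}

{\it Proof}. Let $x_1,\dots,x_n\in\ov A$ be coordinates and set $dx=dx_1\wedge\dots\wedge dx_n$. For an unknown $u\in\ov A$ define a Cartier section by
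$$\xi(dx_i)=x_i^{p-1}dx_i-dx_{i+1}\quad(i<n),\qquad\xi(dx_n)=x_n^{p-1}dx_n+du.$$
Let $\gamma=\xi(dx_1\wedge\dots\wedge dx_{n-1})$, and consider the derivation
$$v=\partial_1+x_1^{p-1}\partial_2+\dots+(x_1\cdots x_{n-1})^{p-1}\partial_n.$$
Then $\gamma\wedge df=v(f)\,dx$ for all $f$. Indeed $\gamma\wedge dx_1=dx$, and $\gamma\wedge dx_{i+1}=x_i^{p-1}\gamma\wedge dx_i$ for $i<n$. Hence
\begin{equation}\label{det}
\xi(dx)=\big((x_1\cdots x_n)^{p-1}+v(u)\big)\,dx.
\end{equation}

The ring $\ov A$ is free over $\ov A^p$ on the monomials $e_l=x_1^{a_1}\cdots x_n^{a_n}$, where $0\leq a_i<p$ and $l=\sum a_ip^{i-1}$. Let $l>0$ and let $i_0$ be the least index with $a_{i_0}\neq0$. The $i$-th summand of $v$ kills $e_l$ if $i<i_0$, and it sends $e_l$ to $a_{i_0}e_{l-1}$ if $i=i_0$. If $i>i_0$ it sends $e_l$ to zero or to an $\ov A^p$-multiple of some $e_{l'}$ with
$$l'\leq\sum_{j\geq i}a_jp^{j-1}-1<l-1.$$
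So $v(\ov A)$ is the $\ov A^p$-span of $e_0,\dots,e_{p^n-2}$. In other words, $v(\ov A)\,dx$ is the kernel of $C$ on $\oOm^n$.

Write $\ov\omega=f\,dx$. Then $C(f^{-p}\alpha)=dx=C((x_1\cdots x_n)^{p-1}dx)$. By \eqref{det} we can choose $u$ with $\xi(dx)=f^{-p}\alpha$, that is, $\xi(\ov\omega)=\alpha$. Finally let $\eta\in\oOm^{n-1}$. We have just seen that $d\eta=d(g\gamma)$ for some $g\in\ov A$. Applying \eqref{cartier} to $\eta-g\gamma$ gives \eqref{star}.\qed

\begin{proposition}\label{torus}
Let $\alpha$ and $\ov\omega$ be symplectic forms on $\ov U$ with $C\alpha=\ov\omega$. Every closed point $x$ has an affine neighborhood with a Cartier section $\xi$ such that $\xi(\ov\omega)=\alpha$ and $\xi(\oOm^1)$ generates $\oOm^1$. In particular $\xi$ satisfies \eqref{star} for $r=2$.
\end{proposition}

{\it Proof}. In steps 1 and 2 we work over the local ring $(\cO,\fm)$ of $x$. Let $I$ be the ideal generated by the $p$-th powers of the elements of $\fm$. It is stable under all derivations and contains a power of $\fm$.

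\medskip

{\it Step 1: a normal form mod $I$.}
The values $\alpha(x)$ and $\ov\omega(x)$ are non-degenerate elements of $\wedge^2(\fm/\fm^2)$. By matching symplectic bases we get a $p^{-1}$-linear bijection of $\fm/\fm^2$ that carries the first to the second. As $k$ is algebraically closed, this bijection fixes some basis. So there are local parameters $y_1,\dots,y_n$ and constants $b_{ij}\in k$ such that
$$\alpha(x)=\sum_{i<j}b_{ij}\,dy_i\wedge dy_j,\qquad\ov\omega(x)=\sum_{i<j}b_{ij}^{1/p}\,dy_i\wedge dy_j.$$
Set
$$b=\sum_{i<j}b_{ij}\,dy_i\wedge dy_j,\qquad\alpha_y=\sum_{i<j}b_{ij}\dlog(1+y_i)\wedge\dlog(1+y_j).$$
We claim that the $y_i$ can be modified by elements of $\fm^2$ so that $\alpha\equiv\alpha_y$ mod $I$.

For any such modification, the closed form $\epsilon=\alpha-\alpha_y$ and the form $C\epsilon$ vanish at $x$. So $C\epsilon=\sum y_iC\zeta_i$ with $\zeta_i$ closed, and then $\epsilon-\sum y_i^p\zeta_i$ is exact. Thus $\epsilon$ is exact in the de Rham complex of $\cO/I=k[y]/(y_1^p,\dots,y_n^p)$. That complex is graded by the degree of the coefficients, and $d$ lowers the degree by one. Assume that $\epsilon\equiv0$ mod $\fm^l+I$, where $l\geq1$. Then the part of $\epsilon$ of degree $l$ equals $d\iota_wb$ for some $w=\sum w_i\,\partial/\partial y_i$ with $w_i$ homogeneous of degree $l+1$. Since
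$$\alpha_{y+w}\equiv\alpha_y+d\iota_wb\md\fm^{l+1},$$
replacing $y_i$ by $y_i+w_i$ makes $\epsilon\equiv0$ mod $\fm^{l+1}+I$. The claim follows after finitely many steps.

\medskip

{\it Step 2: a symplectic vector field.}
Choose $a_1,\dots,a_n\in k$ linearly independent over $\bF_p$ and let $v_0=\sum a_i(1+y_i)\,\partial/\partial y_i$. The form $\iota_{v_0}\alpha_y$ is closed. Define $v$ by
$$\iota_v\alpha=\iota_{v_0}\alpha_y.$$
Then $L_v\alpha=0$ and $v\equiv v_0$ mod $I$. Hence $v^{p^j}\equiv v_0^{p^j}$ mod $I$, so the value of $v^{p^j}$ at $x$ is $\sum a_i^{p^j}\partial/\partial y_i$. The Moore determinant $\det(a_i^{p^j})$ is non-zero. Therefore the commuting derivations $v,v^p,\dots,v^{p^{n-1}}$ form a basis of the tangent bundle on an affine neighborhood of $x$. They all preserve $\alpha$, because $L_{v^p}=(L_v)^p$.

\medskip

{\it Step 3: the Cartier section.}
Let $\theta_1,\dots,\theta_n$ be the dual basis. Since our derivations commute, the $\theta_i$ are closed and are preserved by them. So the coefficients of $\alpha$ in this basis are killed by all derivations, and we can write
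$$\alpha=\sum_{i<j}g_{ij}^p\,\theta_i\wedge\theta_j,\qquad\text{whence}\qquad\ov\omega=\sum_{i<j}g_{ij}\,C\theta_i\wedge C\theta_j.$$
As $\ov\omega$ is non-degenerate, no non-zero tangent vector is killed by all the $C\theta_i$. So these form a basis of $\oOm^1$. The $p$-linear map defined by $\xi(C\theta_i)=\theta_i$ has the required properties.\qed

\bigskip

{\it Proof of Theorem \ref{moser}}.
Since $\omega'$ has class $c(\omega)$, we have $C\ov{\omega'}=\ov\omega$. Apply Proposition \ref{lift} to the Cartier section given by Proposition \ref{jet} or Proposition \ref{torus}. If $n=1$, use instead $\xi(a\ov\omega)=a^p\,\ov{\omega'}$, for which \eqref{star} is trivial.\qed

\bigskip

{\it Proof of Proposition \ref{split}}.
Fix a volume form $\ov\omega$. By duality the Frobenius splittings are the maps $a\mapsto C(a\alpha)/\ov\omega$, where $C\alpha=\ov\omega$. The splitting attached to $\phi$ corresponds to $\alpha=\xi_\phi(\ov\omega)$. We conclude by Proposition \ref{jet} and Lemma \ref{indep} b).\qed

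\bigskip

To apply Theorem \ref{moser} we need to recognize exact forms. Fix a Frobenius lift $\phi$ on $U$ and write $F=F_\phi$, $\xi=\xi_\phi$. The next lemma is a form of the classical theory of higher Cartier operators \cite[0.2]{Il}.

\begin{lemma}\label{higher}
a) Let $\eta$ be a form with $d\eta\equiv0$ mod $p^j$, where $j\geq1$. Then $\eta\equiv F\eta'+d\gamma$ mod $p^j$, with $d\eta'\equiv0$ mod $p^{j-1}$. If $\eta$ is closed, then $\eta=F\eta'+d\gamma$ with $\eta'$ closed. In both cases $C\ov\eta=\ov{\eta'}$.

b) Let $\beta$ be a closed form, so that by a) all the $C^j\ov\beta$ are defined. For $j\geq 0$, the form $p^j\beta$ is exact mod $p^{j+1}$ if and only if $C^{j+1}\ov\beta=0$.
\end{lemma}

{\it Proof}. a) We show by induction on $l\leq j$ that
$$\eta=F\eta'+d\gamma+p^l\eta_l,\qquad d\eta'=p^{l-1}\epsilon,$$
for suitable forms $\eta',\gamma,\eta_l,\epsilon$. The case $l=1$ is \eqref{cartier}. If $l<j$, applying $d$ gives $F\epsilon+d\eta_l\equiv0$ mod $p$. Applying $C$ we get $\ov\epsilon=0$, and then $d\ov\eta_l=0$. So $\eta_l\equiv F\eta''+d\gamma'$ mod $p$, and we replace $\eta',\gamma$ by $\eta'+p^l\eta''$, $\gamma+p^l\gamma'$. If $\eta$ is closed we pass to the limit.

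b) If $C^{j+1}\ov\beta=0$, repeated use of \eqref{cartier} gives
\begin{equation}\label{nilp}
\beta\equiv\sum_{l=0}^jF^l(d\gamma_l)\md p,
\end{equation}
and $p^jF^l(d\gamma_l)=d(p^{j-l}F^l\gamma_l)$. For the converse we may assume $p^j\beta=d\eta$, after changing $\beta$ by a multiple of $p$. The case $j=0$ is clear. If $j\geq1$, take $\eta'$ as in a) and write $d\eta'=p^{j-1}\epsilon$. Then $\beta-F\epsilon$ is exact, so $C\ov\beta=\ov\epsilon$. By induction $C^j\ov\epsilon=0$.\qed

\bigskip

{\it Proof of Theorem \ref{darboux}}.
For a unit $f$ we have
\begin{equation}\label{dlog}
F(\dlog f)=\dlog f+d\Big(\frac1p\log\frac{\phi(f)}{f^p}\Big).
\end{equation}
So a sum of symbols represents its own Frobenius class. With Theorem \ref{moser} this proves the last assertion. The implication 2) $\Rightarrow$ 3) is trivial.

Assume 3). Since $\ov X$ is irreducible, there is a non-empty affine $V$, \'etale over $U$, on which $F\omega-\omega$ is exact mod $p^m$. Suppose that $F\omega-\omega=d\eta+p^j\beta$ on $U$, with $j<m$. Then $\beta$ is closed. By Lemma \ref{higher} b), $C^{j+1}\ov\beta$ vanishes on $V$, hence on $U$. By the same lemma we can increase $j$ by one. So we reach $j=m$, and Theorem \ref{moser} applied to $\omega'=\omega+p^m\beta$ gives 1).

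Assume 1), say $F\omega\equiv\omega$ mod $p^m$ on $U$. As $\xi(\ov\omega)$ is non-degenerate, $F$ takes bases of $\Om^1$ to bases. By \cite[Proposition 4.1.1]{Katz}, on a connected finite \'etale cover $\Om^1/p^m$ has a basis $e_1,\dots,e_n$ fixed by $F$. The coefficients of $\omega$ in this basis are fixed by $\phi$, so they lie in $\bZ/p^m$. After a change of basis over $\bZ/p^m$, the form $\omega$ becomes $e_1\wedge\dots\wedge e_n$, respectively $\sum e_{2i-1}\wedge e_{2i}$.

It remains to show that if $Fe-e$ is exact mod $p^m$, then locally $e\equiv\dlog q$ mod $p^m$. This is the usual construction of canonical coordinates; cf.\ \cite{DI,Mo}. The form $\ov e$ is closed and fixed by $C$, so by Cartier's theorem we have locally $e=\dlog f+pe'$. This settles the case $m=1$. In general \eqref{dlog} gives $p(Fe'-e')\equiv dg$ mod $p^m$ for some $g$. Then $d\ov g=0$, so $g=\phi(h)+pg'$. The form $e''=e'-dh$ satisfies $Fe''-e''\equiv d(g'+h)$ mod $p^{m-1}$. By induction $e''\equiv\dlog f'$ mod $p^{m-1}$ locally, and we take $q=f\exp(ph)(f')^p$.\qed

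\bigskip

From now on $(X,\omega)$ is a projective pair. We denote by $\rho_U:M\ra H^r(U)$ the restriction map. It carries $\Phi$ to $\phi^*$.

\bigskip

{\it Proof of Theorem \ref{approx}}.
If $F\omega\equiv\mu\omega$ mod $p$ on $U$, applying $C$ gives $\ov\mu H=1$. This proves 1).

Let $H\neq0$. We construct $\lambda_j\in R$ such that on every affine open set
$$F\omega-\lambda_j\omega=d\eta+p^j\beta$$
for some $\eta$ and $\beta$, starting with $\lambda_0=0$. Given $\lambda_j$, the form $\beta$ is closed. By Lemmas \ref{indep} and \ref{higher}, $C^{j+1}\ov\beta$ does not depend on the choice of $\phi$ and $\eta$. So these forms glue to a global form on $\ov X$. As $C$ is bijective on $H^0(\ov X,\Om^r_{\ov X})=k\ov\omega$, this global form equals $C^{j+1}(\ov a\,\ov\omega)$ for some $a\in R$. By Lemma \ref{higher} we may take $\lambda_{j+1}=\lambda_j+p^ja$. Let $\lambda=\lim\lambda_j$. Then $\ov\lambda=H^{-1}$, and
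\begin{equation}\label{obs}
o_U:=c(\omega)-\lambda[\omega]\in H^r(U)\ \ \text{is infinitely divisible.}
\end{equation}
(Compare the theorem of Esnault--Kisin--Petrov quoted in \cite{CD}, which treats varieties without global $r$-forms.) So for each $m$ the class $c(\omega)$ contains a closed form $\omega'\equiv\lambda\omega$ mod $p^m$, and Theorem \ref{moser} gives 2).

By Lemma \ref{higher} b), for $a\in R$ we have:
\begin{equation}\label{order}
\text{if $a\omega$ is exact mod $p^m$ on $U$, then $a\in p^mR$.}
\end{equation}
Together with \eqref{obs}, this proves the first assertion of 3). For the second we use the following.

\medskip

{\it Claim. Let $a\in R$ and let $y\in M$ have no component of slope $r$. If $\rho_U(a[\omega]+y)$ is infinitely divisible, then $a=0$.}

\medskip

Indeed, by the Dieudonn\'e--Manin theorem there are integers $m_j\geq 0$ such that $p^{m_j}y\in\Phi^jM$ and $rj-m_j\ra\infty$. Now $\rho_U(\Phi^jM)\subset p^{rj}H^r(U)$. So $p^{m_j}a\omega$ is exact mod $p^{rj}$, and \eqref{order} gives $a=0$.

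Taking $a=1$ and $y=-[\omega]$ we see that $\omega_r\neq0$. The Newton polygon of $M_K$ lies on or above the Hodge polygon of the generic fiber, with the same endpoints, by the crystalline comparison theorem \cite{Tsuji}. Since $h^0(X_K,\Om^r)=1$, the two largest slopes of $M_K$ add up to at most $2r-1$. Hence
\begin{equation}\label{gap}
\dim M_r=1,\qquad M_s=0\ \text{ for }\ r-1<s<r.
\end{equation}
So $\Phi\omega_r=p^r\mu\,\omega_r$ for some $\mu\in R^\times$. By \eqref{obs}, the Claim applies to $a=p^r(\mu-\lambda)$ and $y=\Phi[\omega]-p^r\mu[\omega]$. It gives $\mu=\lambda$.\qed

\bigskip

By Theorem \ref{moser}, the existence of exact solutions comes down to the local vanishing of $o_U$. Crystalline slopes only see this class modulo torsion. Assertion b) below shows that this is enough.

\begin{lemma}\label{torsion}
a) Every closed form on $U$ can be written as $Fz-z+d\gamma$ with $z$ closed.

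b) A class in $H^r(U)$ that is torsion and infinitely divisible vanishes on a neighborhood of each point.
\end{lemma}

{\it Proof}. Let $Z_\infty\subset\oOm^i$ be the space of forms on which all iterates of $C$ are defined. It is a union of finite dimensional $C$-stable subspaces. To see this, take a normal projective compactification of $\ov U$, with boundary divisor $E$. The $i$-forms on its smooth locus with poles bounded by $eE$ form a finite dimensional space. Moreover $C$ does not increase this bound, since $C(t^{pe}\alpha)=t^eC\alpha$ for a local equation $t$ of $E$.

As $k$ is algebraically closed, a finite dimensional $C$-stable subspace is the sum of a part on which $C$ is nilpotent and a part spanned by forms fixed by $C$. In particular $1-C$ is surjective on it.

a) By Lemma \ref{higher} a), the reductions of closed forms make up a $C$-stable subspace of $Z_\infty$. So, given a closed $\beta$, there is a closed $w$ with $\ov w-C\ov w=\ov\beta$. Write $w=Fz+d\gamma$ with $z$ closed. Then $\ov z=C\ov w$, so $\beta=Fz-z+d\gamma+p\beta_1$ with $\beta_1$ closed. Now iterate.

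b) By induction on the order of the class, we may assume that it is represented by a form $\beta$ with $p\beta=d\eta$. For each $j$ write $\beta=d\gamma_j+p^j\beta_j$. Then $d(\eta-p\gamma_j)\equiv0$ mod $p^{j+1}$, so $\ov\eta\in Z_\infty$ by Lemma \ref{higher} a).

A form killed by a power of $C$ is the reduction of a closed form, namely of a sum as in \eqref{nilp}. A form fixed by $C$ is \'etale locally a sum of symbols \cite[0.2.4.2]{Il}, hence is so Zariski locally \cite[Theorem 1.2]{Morrow}; so it is locally the reduction of a closed form as well. Therefore, near any point, $\eta=z+p\eta'$ with $z$ closed, and $\beta=d\eta'$.\qed

\medskip

Let $N_U$ be the kernel of $\rho_U:M_K\ra H^r(U)_K$. It is stable under $\Phi$, so it is the sum of its slope components. Assertion a) below is due to Caro and D'Addezio \cite{CD}; we recall their argument.

\begin{lemma}\label{kernel}
a) $M_s\subset N_U$ for $s<r-1$.

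b) $N_U\cap M_{r-1}$ is spanned by the kernel of $T\ra H^r(\ov U,\bQ_p(r-1))$.

c) If $r=1$ this kernel is zero. If $r=2$ it is spanned by the classes of the prime divisors contained in $\ov X\setminus\ov U$.
\end{lemma}

{\it Proof}. a) The space $M_s$ is spanned by classes $y$ with $\Phi^ty=p^{st}y$, where $t\geq 1$ and $st$ are integers. The operator $G=p^{-st}(\phi^*)^t$ commutes with $d$ and is divisible by $p$ on $\Om^i$ for $i\geq r-1$. So $1-G$ is bijective on these modules, hence on $H^r(U)_K$. Since it kills $\rho_U(y)$, we get $y\in N_U$.

b) The isocrystal $N_U\cap M_{r-1}$ is spanned by $N_U\cap T$. So it suffices to show that $H^r(\ov U,\bZ_p(r-1))\ra H^r(U)$ is injective. By \cite[\S8.1]{BMS}, the complex $R\Gamma(\ov U,\bZ_p(r-1))$ is the homotopy fiber of
$$p^{1-r}\phi^*-1:{\mathcal N}^\bullet\ra\Om^\bullet,\qquad\text{where}\quad{\mathcal N}^i=p^{\max(r-1-i,0)}\,\Om^i.$$
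We have $H^r({\mathcal N}^\bullet)=H^r(U)$, and we obtain an exact sequence
$$H^{r-1}({\mathcal N}^\bullet)\xrightarrow{F-1}H^{r-1}(U)\ra H^r(\ov U,\bZ_p(r-1))\ra H^r(U).$$
The first map is surjective by Lemma \ref{torsion} a).

c) For $r=1$, use the surjectivity of $\pi_1(\ov U)\ra\pi_1(\ov X)$. For $r=2$, let $B\subset NS(\ov X)$ be generated by the prime divisors in question. The group $\text{Pic}(\ov U)$ is an extension of $NS(\ov X)/B$ by a divisible group. So Kummer theory gives an exact sequence
$$0\ra(NS(\ov X)/B)\otimes\bZ_p\ra H^2(\ov U,\bZ_p(1))\ra T_p\text{Br}(\ov U)\ra0,$$
and a similar one for $\ov X$, with $B=0$. We conclude because $\text{Br}(\ov X)\ra\text{Br}(\ov U)$ is injective.\qed

\bigskip

{\it Proof of Theorem \ref{exact}}.
We have $p^ro_U=\rho_U(\Phi[\omega]-p^r\lambda[\omega])$. By Theorem \ref{approx} 3), by \eqref{gap} and by Lemma \ref{kernel} a), the class $o_U$ is therefore torsion if and only if $\Phi\kappa-p^r\lambda\kappa\in N_U$. The quotient $M_{r-1}/(N_U\cap M_{r-1})$ contains no line of slope $r$. So
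\begin{equation}\label{crit}
o_U\ \text{is torsion}\quad\Longleftrightarrow\quad\kappa\in N_U.
\end{equation}

If $U$ has a Lie invariant Frobenius lift, its eigenvalue is $\lambda$ by Theorem \ref{approx} 3), so $o_U=0$. Then $\kappa\in N_U$, and $\kappa$ is supported on a divisor by Lemma \ref{kernel} b).

Conversely, if $\kappa$ is supported on a divisor, then $\kappa\in N_U$ for some $U$. By \eqref{obs}, \eqref{crit} and Lemma \ref{torsion} b), the class $o_U$ vanishes near each point of $U$. Theorem \ref{moser}, with $\omega'=\lambda\omega$, then gives a Lie invariant Frobenius lift near each point of $U$.

The description of 2) for $r=1,2$ follows from Lemma \ref{kernel} c). If $\kappa=0$ we may take any $U$. If $r=2$ we may take any $U$ on which finitely many line bundles generating $NS(\ov X)$ are trivial. In both cases these open sets cover $\widehat X$.\qed

\bigskip

{\it Proof of Corollary \ref{can}}.
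Assertion 1) holds because $\kappa=0$. For 2), let $L\in M$ be the class of an ample line bundle on $X$. It has slope $1$ and lies in $\text{Fil}^1$. Hence
\begin{equation}\label{prim}
\kappa\cdot L^{n-1}=[\omega]\cdot L^{n-1}=0,\qquad\text{while}\quad L^n\neq0.
\end{equation}
So $\kappa\in KL$ forces $\kappa=0$.\qed

\bigskip

{\it Proof of Proposition \ref{charts}}.
For $i\leq p-1$ and a smooth formal $R$-scheme $Y$, one has the divided Frobenius of Fontaine and Messing \cite[Ch.\ I, \S1]{Kato},
$$\varphi_i:H^*(Y,\Om_Y^{\geq i})\ra H^*(Y,\Om_Y^\bullet).$$
It is functorial in $Y$, it satisfies $p^i\varphi_i=\Phi$, and it is induced by $\phi^*/p^i$ when $Y$ has a Frobenius lift $\phi$. As $M$ is torsion free and $\Phi[\omega]=p^n\lambda[\omega]$, we have $\varphi_n(\omega)=\lambda[\omega]$ in $M$. Restricting to a chart gives $c(\omega)=\lambda[\omega]$, and Theorem \ref{moser} 1) applies.\qed

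\bigskip

{\it Proof of Theorem \ref{K3}}.
If $X$ is the canonical lift, Proposition \ref{charts} applies. For the converse, let $L$ be the class of a very ample line bundle on $X$. We construct a chart whose boundary components have classes in $\bQ L$.

Let $E\subset\ov X$ be an irreducible hyperplane section and set $Y=\ov X\setminus E$. Let $V\subset\cO(Y)$ be a finite dimensional subspace that generates this algebra. Then $dV$ generates $\Om^1_Y$. By a dimension count, the zero set $Z$ of $dx_1$ is finite for a general $x_1\in V$. Set
$$v(f)=dx_1\wedge df/\ov\omega,$$
and let $V'$ be the span of $V$ and of the products $g^pf$ with $f,g\in V$. The linear system $v(V')$ has no base points outside $Z$. The map it defines has two-dimensional image, because $v(g^pf)=g^pv(f)$. By Bertini's irreducibility theorem, which holds in any characteristic \cite[\S6]{Jou}, the zero set of $v(x_2)$ in $Y\setminus Z$ is irreducible for a general $x_2\in V'$. So its zero set in $Y$ is an irreducible curve. Let $\Gamma$ be the closure of this curve in $\ov X$. The divisor of $v(x_2)$ on $\ov X$ is supported on $\Gamma\cup E$, so $[\Gamma]\in\bQ L$.

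The open set $U$ with $\ov U=Y\setminus\Gamma$ is a chart, with coordinates lifting $x_1,x_2$. If it has a Lie invariant Frobenius lift, then $o_U=0$. By \eqref{crit} and Lemma \ref{kernel} we get $\kappa\in KL$. By \eqref{prim} we get $\kappa=0$, so $X$ is the canonical lift.\qed

\end{document}
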